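\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ord}{\mathfrak{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\title{Tight Bounds for Locality-Sensitive Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Har-Peled and Jones constructed $O(d^{3/2})^d\,\eps^{-d}\log(1/\eps)$ orderings of $[0,1)^d$ such that, for any two points $p,q$, one of the orderings places between them only points within distance $\eps\norm{p-q}$ of $p$ or $q$. We show that the optimal number of orderings is $(2/\eps)^d\log(1/\eps)$, up to a factor polynomial in $d$, for all $d\ge2$ and $\eps\in(0,1/2]$. Both the upper and the lower bound are new.

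We also study two weaker guarantees, in fixed dimension.
(i) If joining consecutive points in the orderings always yields a $(1+\eps)$-spanner, then there are $\Omega(\eps^{1-d}\log(1/\eps))$ orderings. This matches the construction of Gao and Har-Peled and closes the gap they left.
(ii) If the points between $p$ and $q$ need only form a set of diameter at most $(1+\eps)\norm{p-q}$, then $O(\eps^{(1-d)/2}\log(1/\eps))$ orderings suffice, and the exponent is optimal. This guarantee is enough for approximate nearest neighbors, bichromatic closest pairs and minimum spanning trees.
\end{abstract}

\section{Preface}

On a line, proximity problems are solved by sorting. In higher dimensions no single sorted list keeps every pair of nearby points together, but a family of lists can divide the work. Each pair of points is assigned to one list, in which nothing far from the pair comes between its two members. With such a family, many dynamic geometric problems need no more than one search tree per list.

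The space and the update time are then proportional to the number of lists. This paper asks how many lists are needed.

The known constructions pay for two things. At a single scale, they pay for the possible positions of one point relative to the other. They then repeat everything about $\log(1/\eps)$ times, because one list handles only scales that are a factor of $1/\eps$ apart. We determine the first cost up to a polynomial in the dimension. We also prove that the second cost cannot be avoided, even by lists that are only required to produce a spanner.

\section{Introduction}

\paragraph{Locality-sensitive orderings.}
For a total order $\sigma$ of $[0,1)^d$, let $\sigma[p,q]$ consist of $p$, $q$ and all points between them, regardless of which of the two comes first. Let $B(p,r)$ be the closed Euclidean ball of radius $r$ about $p$. We consider three guarantees.

\begin{defn}\label{def:main}
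Let $p\ne q$ and $\ell=\norm{p-q}$. For this pair, an ordering $\sigma$ is
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item \emph{$\eps$-local} if $\sigma[p,q]\subseteq B(p,\eps\ell)\cup B(q,\eps\ell)$;
\item \emph{$\eps$-straight} if $\norm{p-x}+\norm{x-q}\le(1+\eps)\ell$ for all $x\in\sigma[p,q]$;
\item \emph{$\eps$-short} if $\diam\sigma[p,q]\le(1+\eps)\ell$.
\end{enumerate}
A family of orderings has one of these properties if, for every pair of distinct points of $[0,1)^d$, some member has it.
\end{defn}

By the triangle inequality, $\eps$-local implies $2\eps$-straight, and $\eps$-straight implies $\eps$-short. The \emph{locality graph} of a finite set $P$ joins two points of $P$ if they are consecutive, among the points of $P$, in some ordering of the family.

Chan, Har-Peled and Jones \cite{CHJ} introduced $\eps$-local families. Their main theorem gives one of size $O(d^{3/2})^d\,\eps^{-d}\log(1/\eps)$. They used it for dynamic spanners, closest pairs and nearest neighbors, and it was later used for reliable spanners \cite{BHO}.

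\paragraph{Fewer orderings.}
The closest work to ours is by Gao and Har-Peled \cite{GH}. They proved that an $\eps$-local family has $\Omega_d(\eps^{-d})$ members, and so they relaxed the guarantee. In their \emph{$\eps$-hippodrome} families, $\sigma[p,q]$ stays within distance $\eps\ell$ of the segment $pq$. Such a family is $2\eps$-straight. They built one of size $O_d(\eps^{1-d}\log(1/\eps))$, as well as a variant of the same size whose locality graph is always a $(1+\eps)$-spanner. They also showed that this last property requires $\Omega_d(\eps^{1-d})$ orderings. In both settings a gap of $\log(1/\eps)$ remained.

\paragraph{Other metrics and high dimensions.}
Filtser and Le \cite{FL} obtained $\eps$-local families of size $\eps^{-O(d)}$ in doubling dimension $d$, and La and Le \cite{LL} gave a dynamic construction. The bound $\eps^{-O(d)}$ has no $d^{\Theta(d)}$ factor, but it gives up the exponent of $1/\eps$. Filtser and Le also defined \emph{triangle} orderings. An $\eps$-short family is a family of triangle orderings with stretch $1+\eps$. Filtser \cite{Fil} constructed small families of triangle orderings in $\R^d$ for stretch at least $4$.

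\paragraph{Main new results.}
Table~\ref{tab} compares our bounds with the earlier ones.
\begin{enumerate}[label=(\Alph*)]
\item \textsf{Local families} (Theorem~\ref{thm:local}). We obtain the guarantee of \cite{CHJ} with $O(d^{10}(2/\eps)^d\log(1/\eps))$ orderings, and prove that $\frac14(2/\eps)^d\ln(1/\eps)$ are necessary. Thus the base $2/\eps$ and the logarithm are both exact.

\item \textsf{Straight families and spanners} (Theorem~\ref{thm:straight}). An $\eps$-straight family has $\Omega_d(\eps^{1-d}\log(1/\eps))$ members. The same holds for hippodrome families and for families that always produce $(1+\eps)$-spanners. Hence both constructions of \cite{GH} are optimal in every fixed dimension.

\item \textsf{Short families} (Theorem~\ref{thm:short}). There is an $\eps$-short family of size $O_d(\eps^{(1-d)/2}\log(1/\eps))$. This is about the square root of the size that follows from \cite{GH}. It is optimal up to a factor of $O_d(\log^2(1/\eps))$.
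\end{enumerate}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{llll}
guarantee & bound & previous & this paper\\\hline
local & upper & $O(d^{3/2})^d\,\eps^{-d}\log\frac1\eps$ \cite{CHJ} & $O(d^{10}(2/\eps)^d\log\frac1\eps)$\\
 & lower & $\Omega_d(\eps^{-d})$ \cite{GH} & $\frac14(2/\eps)^d\ln\frac1\eps$\\\hline
straight, hippodrome, & upper & $O_d(\eps^{1-d}\log\frac1\eps)$ \cite{GH} & \\
or spanner & lower & $\Omega_d(\eps^{1-d})$ for spanners \cite{GH} & $\Omega_d(\eps^{1-d}\log\frac1\eps)$\\\hline
short & upper & $O_d(\eps^{1-d}\log\frac1\eps)$, from \cite{GH} & $O_d(\eps^{(1-d)/2}\log\frac1\eps)$\\
 & lower & & $\Omega_d(\eps^{(1-d)/2}/\log\frac1\eps)$
\end{tabular}
\caption{The number of orderings needed for each guarantee.}\label{tab}
\end{table}

\paragraph{Techniques.}
Both upper bounds keep the shifted quadtrees of \cite{CHJ} and change only the order in which the children of a node are visited. For (A), we guess the vector $q-p$ roughly, translate half of the cube by the guess, and apply a ball partition in the style of \cite{CCGGP,AI}. Filtser \cite{Fil} has used ball partitions for triangle orderings of large stretch. For (C), we sort along parallel tubes as in \cite{GH}, but the tubes have width $\sqrt\eps$ instead of $\eps$. The same slack is what makes Steiner spanners sparse \cite{LS,CCLMST,KW}.

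The lower bound (B) has the longest proof. Every point set has a $(1+\eps)$-spanner with $O_d(\eps^{1-d})$ edges per point, so counting the edges of one locality graph cannot produce the logarithm. We show instead that an ordering that is efficient at one scale is inefficient at the nearby larger scales.

\paragraph{Applications.}
Result (A) lowers the dependence on the dimension in the data structures of \cite{CHJ} from $d^{\Theta(d)}$ to $2^{O(d)}$. Result (C) halves the exponent of $1/\eps$, compared with \cite{GH}, for approximate nearest neighbors, bichromatic closest pairs and minimum spanning trees. For the first two problems, Kisfaludi-Bak and van Wordragen \cite{KW} have already reached this exponent with Steiner spanners, and we do not improve their running times. What is new is that sorted lists alone achieve it.

\paragraph{Computational model and assumptions.}
Running times refer to the model of \cite{CHJ}, a real RAM with bitwise operations. The bounds on the number of orderings do not depend on a model, and the lower bounds apply to arbitrary total orders. Throughout, $d\ge2$ and $\eps\in(0,1/2]$. Constants hidden by $O(\cdot)$ are absolute, and those hidden by $O_d(\cdot)$ may depend on $d$. We write $V_d$ for the volume of the unit ball in $\R^d$.

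\section{Local orderings}

\subsection{From a grid to the cube}

The \emph{$t$-grid} of a half-open cube is its partition into $t^d$ equal half-open cubes, called \emph{cells}. An ordering of the $t$-grid of $[0,1)^d$ transfers to any other axis-parallel cube by scaling and translation.

\begin{lemma}[\cite{CHJ}]\label{lem:frame}
Let $t=2^E$ for an integer $E\geq 1$, and let $\Ord$ be a set of orderings of the $t$-grid. There is a family $\Pi$ of at most $(d+2)E|\Ord|$ orderings of $[0,1)^d$ with the following property. Any two distinct points $p,q$ lie in an axis-parallel cube $C$ of side at most $(2d+4)\norm{p-q}$ such that, for every $o\in\Ord$, some $\sigma\in\Pi$ lists the points of $C\cap[0,1)^d$ consecutively, one cell of the $t$-grid of $C$ after another, in the order $o$.

Comparing two points under $\sigma$ takes $O(dE)$ operations, if $o$ is stored as a table.
\end{lemma}

This is what the proof of the main theorem of \cite{CHJ} establishes, and that proof does not depend on the choice of $\Ord$. A member of $\Pi$ is specified by one of the at most $d+2$ quadtree shifts of Chan \cite{Chan}, a residue modulo $E$, and an ordering $o$. One keeps the quadtree levels with that residue and traverses the resulting tree depth first, visiting children in the order $o$.

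Call two points of $[0,1)^d$ a \emph{long pair} if their distance is at least
\[
\ell_0=1/(2d+4).
\]
For an ordering $o$ of the $t$-grid, let $o[p,q]$ be the union of the cells from the cell of $p$ to the cell of $q$, inclusive. When the cube $C$ of Lemma~\ref{lem:frame} is rescaled to $[0,1)^d$, the pair $p,q$ becomes long and $\sigma[p,q]$ becomes a subset of $o[p,q]$. The guarantees of Definition~\ref{def:main} are invariant under rescaling. So it suffices to achieve them for long pairs, with $o[p,q]$ in place of $\sigma[p,q]$.

\subsection{Coverings and partitions}

\begin{lemma}[Rogers \cite{Rog}]\label{lem:rogers}
For every $R>1$, a ball of radius $R$ in $\R^d$ can be covered by $O(d^{5/2}R^d)$ unit balls.
\end{lemma}

Rogers states this for $d\ge9$. For smaller $d$ it follows from the usual volume bound $(2R+1)^d$.

The next lemma is a version of ball partitioning \cite{CCGGP,AI} that succeeds for all pairs at once. Its proof is in Appendix~\ref{app:part}.

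\begin{lemma}\label{lem:part}
For every $\rho>0$, there are $O(2^{d/2}d^2\log d)$ partitions of $\R^d$ into parts of diameter at most $2\rho$, such that any two points at distance at most $\sqrt2\rho$ share a part in one of them.
\end{lemma}

\subsection{Ordering a grid}

\begin{lemma}\label{lem:grid}
Let $t$ be the least power of two with $t\ge d^{3/2}/(\eps\ell_0)$. There is a set $\Ord$ of $O((2/\eps)^d d^8\log^2d)$ orderings of the $t$-grid of $[0,1)^d$ with the following property. For every long pair $p,q$, at distance $\ell$, there is $o\in\Ord$ such that $o[p,q]$ consists of a run of cells contained in $B(p,\eps\ell)$ and a run of cells contained in $B(q,\eps\ell)$.
\end{lemma}

\begin{proof}
A cell has diameter $\tau=\sqrt d/t\le\eps\ell_0/d$. An ordering is specified by four choices.
\begin{enumerate}[label=(\roman*)]
\item A \emph{distance} $r=(1+1/d)^i\ell_0\le\sqrt d$, where $i\ge0$ is an integer. There are $O(d\log d)$ options. Set $\rho=(1-1/d)\eps r/2$. Since $\tau\le\eps r/d$, we have
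\begin{equation}\label{eq:rho}
2\rho+\tau\le\eps r.
\end{equation}

\item A \emph{hyperplane} $x_j=m/T$, where $T$ is the least power of two above $\sqrt d/\ell_0$ and $0<m<T$ is an integer. There are $O(d^{5/2})$ options. As $T\le t$, every cell is either \emph{low}, meaning that it lies in $\{x_j<m/T\}$, or \emph{high}, meaning that it lies in the complement.

\item A \emph{translation} $v$. It is the center of a ball in a fixed cover of $B(0,(1+2/d)r)$ by balls of radius $\sqrt2\rho$. By Lemma~\ref{lem:rogers}, the number of options is
\[
O\Bigl(d^{5/2}\Bigl(\frac{1+2/d}{1-1/d}\cdot\frac{\sqrt2}{\eps}\Bigr)^{d}\Bigr)=O\bigl(d^{5/2}(\sqrt2/\eps)^d\bigr).
\]

\item A \emph{partition} $\mathcal P$ from Lemma~\ref{lem:part}, for this $\rho$. There are $O(2^{d/2}d^2\log d)$ options. Write $\mathcal P(x)$ for the part containing $x$.
\end{enumerate}
The product of the four counts is the claimed size.

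A low cell with center $c$ receives the key $(\mathcal P(c),0)$. A high cell with center $c$ receives the key $(\mathcal P(c-v),1)$. Order the parts arbitrarily, and sort the cells lexicographically by key, breaking ties arbitrarily.

Now let $p,q$ be a long pair, and let $c_p,c_q$ be the centers of their cells. Choose $r$ with $r\le\ell<(1+1/d)r$. In some coordinate the two points differ by at least $\ell_0/\sqrt d>1/T$. Hence, after swapping them if necessary, we can choose the hyperplane so that the cell of $p$ is low and the cell of $q$ is high. Since $\norm{c_q-c_p}\le\ell+\tau\le(1+2/d)r$, we can choose $v$ with $\norm{(c_q-v)-c_p}\le\sqrt2\rho$. Finally, choose $\mathcal P$ so that $c_p$ and $c_q-v$ lie in a common part $K$.

The cells of $p$ and $q$ have keys $(K,0)$ and $(K,1)$. So $o[p,q]$ is a run of cells with key $(K,0)$ followed by a run with key $(K,1)$. A cell of the first run has its center within $2\rho$ of $c_p$. By \eqref{eq:rho}, all its points are within $2\rho+\tau\le\eps\ell$ of $p$. Likewise, a cell of the second run has its center within $2\rho$ of $c_q$, and lies in $B(q,\eps\ell)$.
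\end{proof}

\subsection{A lower bound}

We use the isodiametric inequality: a compact set of diameter $D$ has volume at most $V_d(D/2)^d$.

\begin{lemma}\label{lem:locallb}
Every $\eps$-local family $\Pi$ has at least $\frac14(2/\eps)^d\ln(1/\eps)$ members.
\end{lemma}

\begin{proof}
Let $p$ be the center of the cube, and take it as the origin. Let $A=\{x:\eps/4<\norm x\le1/4\}$, and let $\mu$ be the measure with density $\norm x^{-d}$. Then $\mu(A)=dV_d\ln(1/\eps)$.

Fix $\sigma\in\Pi$ and one of the two sides of $p$ in $\sigma$. Let $S$ be the set of points $q\in A$ on that side such that $\sigma$ is $\eps$-local for $p,q$. The $2|\Pi|$ sets obtained in this way cover $A$.

Take distinct $x,y\in S$, named so that $x\in\sigma[p,y]$. As $\norm x>\eps/4\ge\eps\norm y$, the point $x$ is not in $B(p,\eps\norm y)$. It is therefore in $B(y,\eps\norm y)$. Hence
\[
\norm{x-y}\le\eps\max(\norm x,\norm y)
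\]
for all $x,y\in S$, and by continuity for all $x,y$ in the closure $\bar S$.

Suppose $S$ is nonempty, and let $m$ be the largest norm of a point of $\bar S$. The set $S_s=\bar S\cap B(0,s)$ has diameter at most $\eps s$, so its volume is at most $V_d(\eps s/2)^d$. It is empty for $s<(1-\eps)m$, and in particular for $s<m/2$. Integrating the identity $\norm x^{-d}=m^{-d}+d\int_{\norm x}^m s^{-d-1}\,ds$ over $\bar S$ gives
\[
\mu(\bar S)=\frac{\vol(S_m)}{m^d}+d\int_{m/2}^m\frac{\vol(S_s)}{s^{d+1}}\,ds
\le V_d(\eps/2)^d(1+d\ln2)\le2dV_d(\eps/2)^d.
\]
Thus $2|\Pi|\cdot2dV_d(\eps/2)^d\ge dV_d\ln(1/\eps)$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:local}
For all $d\ge2$ and $\eps\in(0,1/2]$, there is an $\eps$-local family of
\[
O\bigl(d^{10}\,(2/\eps)^d\log(1/\eps)\bigr)
\]
orderings of $[0,1)^d$. Two points can be compared under any of them in $O(d\log(d/\eps))$ operations. Conversely, every $\eps$-local family has at least $\frac14(2/\eps)^d\ln(1/\eps)$ orderings.
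\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:frame} to the set $\Ord$ of Lemma~\ref{lem:grid}. Here $E=O(\log(d/\eps))$. The family has size $O((2/\eps)^d d^9\log^2d\,\log(d/\eps))$, which is within the stated bound. The converse is Lemma~\ref{lem:locallb}.
\end{proof}

\subsubsection{Discussion}

\paragraph{The two-interval property.}
Some papers \cite{FL,Fil} also require $\sigma[p,q]$ to split into an interval near $p$ and an interval near $q$. Our construction has this property, and our lower bound does not use it. So Theorem~\ref{thm:local} holds under either definition.

\paragraph{Where the base comes from.}
Suppose we guess $q-p$ with accuracy $2\rho s$, where $0<s<1$. Up to polynomial factors, the guess costs $(\eps s)^{-d}$ orderings and the ball partitions cost $(1-s^2)^{-d/2}$. The product is least at $s=1/\sqrt2$, where it equals the isodiametric bound $(2/\eps)^d$.

\paragraph{Preprocessing.}
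The partitions of Lemma~\ref{lem:part} are obtained by random sampling. Each grid ordering is a table with $(d/\eps)^{O(d)}$ entries, which does not depend on the input points.

\section{Straight orderings}\label{sec:straight}

\subsection{Spanners require straight orderings}

\begin{lemma}\label{lem:spanner}
Let $\Pi$ be a finite family such that the locality graph of every finite $P\subseteq[0,1)^d$ is a $(1+\eps)$-spanner of $P$. Then $\Pi$ is $\eps$-straight.
\end{lemma}

\begin{proof}
Suppose that no member of $\Pi$ is $\eps$-straight for $p,q$. For each $\sigma\in\Pi$, pick $x_\sigma\in\sigma[p,q]$ with $\norm{p-x_\sigma}+\norm{x_\sigma-q}>(1+\eps)\norm{p-q}$. Let $P$ consist of $p$, $q$ and the points $x_\sigma$. Then $pq$ is not an edge of the locality graph. Every path from $p$ to $q$ visits some $x_\sigma$, and is therefore too long.
\end{proof}

\subsection{A weighted set of pairs}

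Assume that $\eps$ is sufficiently small in terms of $d$. Let $L=\lfloor\log_4(1/\sqrt\eps)\rfloor$. For $k=0,\ldots,L$, set
\[
\delta_k=4^k,\qquad r_k=\delta_k/\eps,\qquad M_k=r_k\delta_k^{d-1}=\eps^{d-1}r_k^d.
\]
Let $G=\{1,\ldots,N\}^d$, where $N=\lceil8r_L\rceil$, and let $n=N^d$. A scaled copy of $G$ fits in $[0,1)^d$, so we may work with orderings of $G$. The \emph{height} $h(x)$ of a point is its first coordinate, and $e_1$ is the first unit vector.

\begin{defn}
An ordered pair $(p,q)\in G^2$ is a \emph{$k$-pair} if $r_k\le\norm{q-p}\le2r_k$ and the unit vector $u=(q-p)/\norm{q-p}$ satisfies $\norm{u-e_1}\le1/2$. Its \emph{start} is $p$, its \emph{end} is $q$, and its \emph{weight} is $1/M_k$.
\end{defn}

There are $\Omega_d(nr_k^d)$ $k$-pairs. The total weight over all $k$ is therefore
\begin{equation}\label{eq:total}
\Omega_d\bigl(n\,\eps^{1-d}\log(1/\eps)\bigr).
\end{equation}

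Fix an ordering $\prec$ of $G$, and write $[p,q]$ for its closed intervals. A $k$-pair $(p,q)$ is \emph{served} if $p\prec q$ and the ordering is $\eps$-straight for $p,q$. We will show that the served pairs have total weight $O_d(n)$.

Reflecting $G$ through its center and reversing $\prec$ exchanges starts and ends. So every statement below about ends has a symmetric version for starts.

\begin{lemma}\label{lem:cone}
Let $(p,q)$ be a served $k$-pair. Then $\diam[p,q]\le3r_k$, and every $x\in[p,q]$ satisfies
\begin{align}
\norm{q-x}&\le2\bigl(h(q)-h(x)\bigr)+4\delta_k,\label{eq:cone}\\
h(x)&\le h(q)+2\delta_k.\label{eq:record}
\end{align}
\end{lemma}

\begin{proof}
Let $\ell=\norm{q-p}\le2r_k$. Straight implies short, so the diameter is at most $(1+\eps)\ell\le3r_k$. Next, $\norm{x-p}\ge\ip{x-p}{u}=\ell-\ip{q-x}{u}$. Hence
\[
\norm{q-x}\le(1+\eps)\ell-\norm{x-p}\le\eps\ell+\ip{q-x}{u}\le2\delta_k+h(q)-h(x)+\tfrac12\norm{q-x}.
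\]
This gives \eqref{eq:cone}, and \eqref{eq:record} follows because $\norm{q-x}\ge0$.
\end{proof}

\begin{observation}\label{obs:thin}
Let $X\subseteq G$ and $H\ge\delta\ge1$. Suppose that any two points of $X$ whose heights differ by at most $\delta$ are at distance at most $6\delta$. Then $O_d(H\delta^{d-1})$ points of $X$ have their height in any given interval of length $H$.
\end{observation}

\begin{proof}
Cut the interval into $\lceil H/\delta\rceil$ pieces of length at most $\delta$. The points of $X$ in one piece form a set of diameter at most $6\delta$, so there are $O_d(\delta^d)$ of them.
\end{proof}

Let $Q_k(p)$ be the set of all $q$ such that $(p,q)$ is a served $k$-pair. If $x\prec y$ are in $Q_k(p)$, then $x\in[p,y]$. By \eqref{eq:cone}, Observation~\ref{obs:thin} therefore applies to $Q_k(p)$ with $\delta=\delta_k$. The heights in $Q_k(p)$ lie in an interval of length $2r_k$, so
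\begin{equation}\label{eq:one}
|Q_k(p)|=O_d(M_k).
\end{equation}
Thus each scale contributes weight $O_d(n)$. It remains to show that all the scales together contribute no more than that.

\subsection{The weight served by one ordering}

We first discard a few pairs. Let $\lambda=3\delta_L$. Let $Q_k^+(p)$ consist of those points of $Q_k(p)$ that are also the end of a served $i$-pair, for some $i>k$ and with any start.

\begin{defn}
A served $k$-pair $(p,q)$ is \emph{marginal at its end} if $q\in Q_k^+(p)$ and $h(q)$ is within $\lambda$ of the smallest or the largest height in $Q_k^+(p)$. Being marginal at the start is defined symmetrically. A served pair is \emph{regular} if it is marginal at neither point.
\end{defn}

\begin{lemma}\label{lem:marginal}
The marginal pairs have total weight $O_d(n)$.
\end{lemma}

\begin{proof}
We have $\delta_k\le\lambda\le3/\sqrt\eps\le3\sqrt\eps\,r_k$. By Observation~\ref{obs:thin}, a point $p$ starts $O_d(\lambda\delta_k^{d-1})=O_d(\sqrt\eps M_k)$ $k$-pairs that are marginal at their end. Summing over $p$ and $k$ gives weight $O_d(n\sqrt\eps(L+1))=O_d(n)$. Pairs marginal at their start are handled symmetrically.
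\end{proof}

Let $e(q)$ be the least $j$ such that $q$ is the end of a regular $j$-pair. Let $s(p)$ be the least $j$ such that $p$ is the start of a regular $j$-pair. Either value is $\infty$ if there is no such pair. The next lemma says that the ends used at a small scale $j$ stay in a thread of width $O(\delta_j)$, even when they are seen from a larger scale.

\begin{lemma}\label{lem:key}
For every $p\in G$ and $j\le k$, the set $Y=\{y\in Q_k(p):e(y)=j\}$ has size $O_d(r_k\delta_j^{d-1})$.
\end{lemma}

\begin{proof}
For $j=k$ this follows from \eqref{eq:one}, so let $j<k$. Take $y\prec y'$ in $Y$ with $|h(y)-h(y')|\le\delta_j$. By Observation~\ref{obs:thin}, it suffices to prove that $\norm{y-y'}\le6\delta_j$.

Let $(a,y)$ and $(a',y')$ be regular $j$-pairs. Both $y$ and $y'$ are ends of served $k$-pairs, so $y\in Q_j^+(a)$ and $y'\in Q_j^+(a')$. Since neither pair is marginal, there are points
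\[
z\in Q_j^+(a)\ \text{ with }\ h(z)>h(y)+\lambda,
\qquad
x\in Q_j^+(a')\ \text{ with }\ h(x)<h(y')-\lambda.
\]
We locate them in the ordering by three applications of \eqref{eq:record}.
\begin{itemize}[itemsep=0pt]
\item As $h(z)>h(y)+2\delta_j$, we have $z\notin[a,y]$. Since $a\prec z$, it follows that $y\prec z$.
\item As $h(z)>h(y')-\delta_j+\lambda\ge h(y')+2\delta_k$, we have $z\notin[p,y']$. Since $p\prec y\prec z$, it follows that $y'\prec z$.
\item As $h(y')>h(x)+2\delta_j$, we have $y'\notin[a',x]$. Since $a'\prec y'$, it follows that $x\prec y'$.
\end{itemize}

We claim that $a'\preceq y$. Suppose not, so that $y\prec a'\prec x$. Because $x\in Q_j^+(a')$, there is a served $i$-pair $(b,x)$ with $i>j$. We have
\[
h(y)\ge h(y')-\delta_j>h(x)+\lambda-\delta_j\ge h(x)+2\delta_i,
\]
so $y\notin[b,x]$ by \eqref{eq:record}. Since $y\prec x$, this forces $y\prec b$. Altogether,
\[
a\prec y\prec b\prec x\prec y'\prec z.
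\]
But $(a,z)$ is a served $j$-pair, so Lemma~\ref{lem:cone} gives $\norm{b-x}\le3r_j<r_i$. This is impossible for an $i$-pair, and the claim follows.

Hence $y\in[a',y']$. Applying \eqref{eq:cone} to the $j$-pair $(a',y')$ gives $\norm{y'-y}\le2\delta_j+4\delta_j$.
\end{proof}

\begin{lemma}\label{lem:weight}
The pairs served by one ordering have total weight $O_d(n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:marginal}, we need only consider regular pairs. Charge a regular pair $(p,q)$ to its start if $e(q)\le s(p)$, and to its end otherwise.

Fix a start $p$, and let $s=s(p)$. It receives no $k$-pair with $k<s$. For $k\ge s$, Lemma~\ref{lem:key} bounds the number of $k$-pairs charged to it by
\[
\sum_{j\le s}O_d(r_k\delta_j^{d-1})=O_d(r_k\delta_s^{d-1})=O_d\bigl(4^{-(k-s)(d-1)}M_k\bigr).
\]
So the weight charged to $p$ is $\sum_{k\ge s}O_d(4^{-(k-s)(d-1)})=O_d(1)$. Both sums are geometric because $d\ge2$. By the symmetric version of Lemma~\ref{lem:key}, every end also receives weight $O_d(1)$.
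\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:straight}
Let $d\ge2$ and $\eps\in(0,1/2]$. For each of the following properties, the smallest family of orderings of $[0,1)^d$ with that property has size $\Theta_d(\eps^{1-d}\log(1/\eps))$:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item the family is $\eps$-straight;
\item the family is an $\eps$-hippodrome family;
\item the locality graph of every finite point set is a $(1+\eps)$-spanner.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are those of Gao and Har-Peled \cite{GH}. For the lower bounds we may assume that $\eps$ is small in terms of $d$, since otherwise the bound is a constant.

Let $\Pi$ be $\eps$-straight. Every $k$-pair is served by a member of $\Pi$ or by its reversal. By Lemma~\ref{lem:weight}, these $2|\Pi|$ orderings serve weight $O_d(n|\Pi|)$. Comparing with \eqref{eq:total} proves (i). An $\eps$-hippodrome family is $2\eps$-straight, which gives (ii). Lemma~\ref{lem:spanner} gives (iii).
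\end{proof}

\section{Short orderings}

\subsection{Sorting along wide tubes}

\begin{lemma}\label{lem:tubes}
Let $t$ be the least power of two with $t\ge8d^2/(\eps\ell_0)$. There is a set $\Ord$ of $O_d(\eps^{(1-d)/2})$ orderings of the $t$-grid of $[0,1)^d$ such that every long pair $p,q$ has $\diam o[p,q]\le(1+\eps)\norm{p-q}$ for some $o\in\Ord$.
\end{lemma}

\begin{proof}
Let $w=\sqrt\eps\,\ell_0/(2\sqrt d)$. A cell has diameter $\tau\le\eps\ell_0/(8d^{3/2})\le w/(2d)$. Let $U$ be a set of $O_d(\eps^{(1-d)/2})$ unit vectors such that every unit vector is within $w/(4d^{3/2})$ of one of them.

For $u\in U$, let $\pi$ be the orthogonal projection onto $u^\perp$, and fix orthonormal coordinates there. For $i=0,\ldots,d-1$, consider the grid of side $w$ in $u^\perp$, shifted by $iw/d$ in every coordinate. The preimages of its cubes under $\pi$ are the \emph{tubes}. Sort the cells first by the tube that contains their center $c$, and then by $\ip cu$, breaking ties arbitrarily. This gives $d|U|$ orderings.

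Let $p,q$ be a long pair at distance $\ell\le\sqrt d$, with cell centers $c_p,c_q$. Choose $u\in U$ closest to $(q-p)/\ell$. Then
\[
\norm{\pi(c_q-c_p)}\le w/(4d)+\tau<w/d.
\]
In each of the $d-1$ coordinates, at most one of the $d$ shifts separates $\pi(c_p)$ from $\pi(c_q)$. So for some shift the two centers are in the same tube. Let $o$ be the corresponding ordering.

Let $c,c'$ be centers of cells in $o[p,q]$. They lie in that tube, so $\norm{\pi(c-c')}\le w\sqrt d\le\sqrt\eps\,\ell/2$. By the sorting, $|\ip{c-c'}{u}|\le|\ip{c_q-c_p}{u}|\le\ell+\tau$. Therefore
\[
\diam o[p,q]\le\tau+\sqrt{(\ell+\tau)^2+\eps\ell^2/4}\le\ell+2\tau+\eps\ell/8\le(1+\eps)\ell.\qedhere
\]
\end{proof}

\subsection{A lower bound}

The following is the lattice case of an inequality between antipodal and neighboring pairs. The general inequality was conjectured by Steinerberger \cite{Ste} and recently proved by Korsky \cite{Kor}. Appendix~\ref{app:anti} contains a short proof of the case we need.

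\begin{lemma}\label{lem:anti}
Let $\kappa=2\sqrt d+2$, and let $R$ be sufficiently large in terms of $d$. A set $X\subseteq\Z^d$ of diameter at most $R$ contains $O_d(R^{(d-1)/2}|X|)$ pairs at distance at least $R-\kappa$.
\end{lemma}

\begin{lemma}\label{lem:shortlb}
Every $\eps$-short family has $\Omega_d(\eps^{(1-d)/2}/\log(1/\eps))$ members.
\end{lemma}

\begin{proof}
We may assume that $\eps$ is small in terms of $d$. Let $R=1/\eps$, let $G=\{1,\ldots,\lceil4R\rceil\}^d$, and let $n=|G|$. Call a pair of points of $G$ \emph{critical} if its distance is in $[R-\kappa,R-1]$. A volume argument shows that $\Omega_d(R^{d-1})$ lattice vectors have such a length, so there are $\Omega_d(nR^{d-1})$ critical pairs. Since $(1+\eps)(R-1)\le R$, every critical pair spans an interval of diameter at most $R$ in some ordering of the family.

Fix one ordering, and number the points of $G$ from $1$ to $n$ accordingly. Let $f(i)$ be the largest index such that $\{i,\ldots,f(i)\}$ has diameter at most $R$. Write each range $\{i+1,\ldots,f(i)\}$ as a union of $O(\log n)$ dyadic ranges. For every dyadic range $J$ that is used, let $X_J$ consist of $J$ and all the indices $i$ that use it. If $i_0$ is the least of these indices, then $X_J\subseteq\{i_0,\ldots,f(i_0)\}$. So $X_J$ has diameter at most $R$. Moreover, $\sum_J|X_J|=O(n\log n)$.

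Every pair $i<j\le f(i)$ lies in some $X_J$. By Lemma~\ref{lem:anti}, one ordering therefore accounts for $O_d(R^{(d-1)/2}n\log n)$ critical pairs. As $\log n=O_d(\log(1/\eps))$, the bound follows.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:short}
For all $d\ge2$ and $\eps\in(0,1/2]$, there is an $\eps$-short family of $O_d(\eps^{(1-d)/2}\log(1/\eps))$ orderings of $[0,1)^d$. Two points can be compared under any of them in $O_d(\log(1/\eps))$ operations. Conversely, every $\eps$-short family has $\Omega_d(\eps^{(1-d)/2}/\log(1/\eps))$ orderings.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:frame} to the set $\Ord$ of Lemma~\ref{lem:tubes}, where $E=O_d(\log(1/\eps))$. The converse is Lemma~\ref{lem:shortlb}.
\end{proof}

\section{Applications}

The data structures of \cite{CHJ} use an $\eps$-local family as a black box, after dividing $\eps$ by an absolute constant. Theorem~\ref{thm:local} can be substituted into each of them. We show here that three of their applications need only a short family.

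\begin{theorem}
Let $P\subseteq[0,1)^d$ be a set of $n\geq2$ points, and let $M=\eps^{(1-d)/2}\log(1/\eps)$. One can maintain a graph $H$ on $P$ of maximum degree $O_d(M)$ under insertions and deletions. An update changes $O_d(M)$ edges and takes $O_d(M\log(1/\eps)\log n)$ time. Moreover:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item a $(1+\eps)$-approximate nearest neighbor of a query point can be found within the same time;
\item if $P$ is colored red and blue, a $(1+\eps)$-approximate bichromatic closest pair can be maintained within the same time;
\item a minimum spanning tree of $H$ is a $(1+\eps)$-approximate Euclidean minimum spanning tree of $P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the locality graph for the family of Theorem~\ref{thm:short}, and keep one balanced search tree per ordering, as in \cite{CHJ}. An update changes $O(1)$ edges per ordering, which gives the stated bounds. For $p,q\in P$, walk from $p$ to $q$ along an ordering that is $\eps$-short for them. This is a path in $H$ all of whose edges have length at most $(1+\eps)\norm{p-q}$.

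(i) Let $p$ be the nearest neighbor of the query $q$. In an ordering that is $\eps$-short for $p,q$, the predecessor or the successor of $q$ in $P$ lies in $\sigma[p,q]$. It is within $(1+\eps)\norm{p-q}$ of $q$. So it suffices to return the closest of all the predecessors and successors.

(ii) The path between the closest red and blue points contains a bichromatic edge. So it suffices to keep the bichromatic edges of $H$ in a heap.

(iii) For a connected graph $F$, let $c_F(s)$ be the number of components formed by its edges of length at most $s$. A minimum spanning tree of $F$ has weight $\int_0^\infty(c_F(s)-1)\,ds$. The paths above show that $c_H((1+\eps)s)\le c_K(s)$, where $K$ is the complete graph on $P$. Integrating gives the claim.
\end{proof}

\section{Conclusion}

In every fixed dimension, the optimal sizes of local and of straight families are now known up to a constant factor. For local families the remaining gap is polynomial in $d$, and we have not tried to optimize the polynomial. One consequence is that a dynamic spanner with the optimal $O_d(\eps^{1-d})$ degree cannot be obtained by joining consecutive points in $O_d(\eps^{1-d})$ fixed orderings.

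For short families we have determined the exponent, but a gap of $\log^2(1/\eps)$ remains. We do not know whether the argument of Section~\ref{sec:straight} can be extended to close it.

\begin{thebibliography}{99}

\bibitem{AI}
A.~Andoni and P.~Indyk.
Near-optimal hashing algorithms for approximate nearest neighbor in high dimensions.
\emph{Commun. ACM}, 51(1):117--122, 2008.

\bibitem{BHO}
K.~Buchin, S.~Har-Peled and D.~Ol\'ah.
A spanner for the day after.
arXiv:1811.06898.

\bibitem{Chan}
T.~M. Chan.
Approximate nearest neighbor queries revisited.
\emph{Discrete Comput. Geom.}, 20(3):359--373, 1998.

\bibitem{CHJ}
T.~M. Chan, S.~Har-Peled and M.~Jones.
On locality-sensitive orderings and their applications.
\emph{SIAM J. Comput.}, 49(3):583--600, 2020. arXiv:1809.11147.

\bibitem{CCLMST}
H.-C. Chang, J.~Conroy, H.~Le, L.~Milenkovi\'c, S.~Solomon and C.~Than.
Optimal Euclidean tree covers.
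In \emph{Proc. SoCG}, 2024.

\bibitem{CCGGP}
M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha and S.~Plotkin.
Approximating a finite metric by a small number of tree metrics.
In \emph{Proc. FOCS}, 1998.

\bibitem{Fil}
A.~Filtser.
Labeled nearest neighbor search and metric spanners via locality sensitive orderings.
In \emph{Proc. SoCG}, 2023. arXiv:2211.11846.

\bibitem{FL}
A.~Filtser and H.~Le.
Locality-sensitive orderings and applications to reliable spanners.
In \emph{Proc. STOC}, 2022. arXiv:2101.07428.

\bibitem{GH}
Z.~Gao and S.~Har-Peled.
Near-optimal Euclidean locality-sensitive orderings.
\emph{J. Comput. Geom.}, 2025. Preliminary version in \emph{Proc. SoCG}, 2024. arXiv:2310.12792.

\bibitem{KW}
S.~Kisfaludi-Bak and G.~van Wordragen.
Near-optimal dynamic Steiner spanners for constant-curvature spaces.
arXiv:2509.01443.

\bibitem{Kor}
S.~Korsky.
Sharp antipode--neighbor bounds in every dimension.
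arXiv:2610.14037.

\bibitem{LL}
A.~La and H.~Le.
Dynamic locality sensitive orderings in doubling metrics.
arXiv:2408.14617.

\bibitem{LS}
H.~Le and S.~Solomon.
Truly optimal Euclidean spanners.
In \emph{Proc. FOCS}, 2019.

\bibitem{Rog}
C.~A. Rogers.
Covering a sphere with spheres.
\emph{Mathematika}, 10(2):157--164, 1963.

\bibitem{SW}
E.~M. Stein and G.~Weiss.
\emph{Introduction to Fourier Analysis on Euclidean Spaces}.
Princeton University Press, 1971.

\bibitem{Ste}
S.~Steinerberger.
Many antipodes implies many neighbors.
arXiv:2503.19792.

\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:part} (partitions)}\label{app:part}

\begin{proof}
Scale so that $\rho=1$, and let $\eta=1/(10d)$. Choose $z_1,z_2,\ldots$ independently and uniformly in $[0,3)^d$. Let $U_i$ be the union of the disjoint balls $B(z_i+g,1)$, over $g\in3\Z^d$. Almost surely the sets $U_i$ cover $\R^d$. Assign each point to the ball containing it in the first $U_i$ that contains it. This gives a partition that is invariant under $3\Z^d$ and whose parts have diameter at most $2$.

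Let $m=\lceil3\sqrt d/\eta\rceil$ and $\Lambda=(3/m)\Z^d$. Every point of $\R^d$ is within $\eta$ of $\Lambda$. So any two points at distance at most $\sqrt2$ lie in a set
\[
W=B(a,\eta)\cup B(b,\eta),\qquad a,b\in \Lambda,\quad\norm{a-b}\le\sqrt2+2\eta.
\]
Up to translation by $3\Z^d$, there are $d^{O(d)}$ such sets.

Fix $W$, and consider the first $U_i$ that meets it. If a ball of this $U_i$ contains $W$, then $W$ lies in a single part. The set of values of $z_i$ for which $U_i$ meets $W$ has volume at most $2V_d(1+\eta)^d=O(V_d)$. A ball of $U_i$ contains $W$ whenever its center lies in the lens
\[
Z=B(a,1-\eta)\cap B(b,1-\eta).
\]
The lens has diameter less than $3$, so reduction modulo $3\Z^d$ preserves its volume. Hence $W$ lies in a single part with probability $\Omega(\vol(Z)/V_d)$.

The lens contains a double cone centered at the midpoint of $ab$. Each half has height
\[
1-\eta-\norm{a-b}/2\ge1-1/\sqrt2-2\eta\ge1/6.
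\]
The base is a $(d-1)$-ball whose squared radius is
\[
(1-\eta)^2-\norm{a-b}^2/4\ge\tfrac12-(2+\sqrt2)\eta\ge\tfrac12(1-7\eta).
\]
Since $(1-7\eta)^d\ge3/10$ and $V_d\le2V_{d-1}$, we get $\vol(Z)=\Omega(2^{-d/2}V_d/d)$.

So one random partition succeeds for $W$ with probability $\Omega(2^{-d/2}/d)$. By a union bound, $O(2^{d/2}d^2\log d)$ independent partitions succeed for all the sets $W$ with probability at least $1/2$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:anti} (antipodal pairs)}\label{app:anti}

\begin{proof}
Let $A=X+[0,1)^d$, let $R'=R+\sqrt d$, and let $w=\kappa+2\sqrt d$. Then $A$ has volume $|X|$ and diameter at most $R'$. If two points of $X$ are at distance at least $R-\kappa$, then all distances between their unit cubes lie in $(R'-w,R']$. Define
\[
K=-\sum_{j=0}^{d}(-1)^j\binom dj\mathbf 1_{B(0,\,R'+(j-1)w)}.
\]
We have $K(x)=0$ for $\norm x\le R'-w$, and $K(x)=1$ for $R'-w<\norm x\le R'$. No difference of two points of $A$ is longer than $R'$. By Plancherel's theorem, the number of pairs to be counted is therefore at most
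\[
\int_A\int_AK(x-y)\,dx\,dy\le\norm{\widehat K}_\infty\,|X|,
\qquad\text{where }\ \widehat K(\xi)=\int K(x)e^{-i\ip x\xi}\,dx.
\]
It remains to show that $\norm{\widehat K}_\infty=O_d(R^{(d-1)/2})$.

Fix $\xi$, and let $s=\norm\xi$. The transform of $\mathbf 1_{B(0,r)}$ at $\xi$ is $F(r)=r^d\phi(rs)$, where $\phi(y)=(2\pi)^{d/2}y^{-d/2}J_{d/2}(y)$ and $J_\nu$ is the Bessel function \cite{SW}. The function $\phi$ is smooth. The standard facts $(y^{-\nu}J_\nu)'=-y^{-\nu}J_{\nu+1}$ and $J_\nu(y)=O_\nu(y^{-1/2})$ show that $\phi$ and its first $d$ derivatives are $O_d((1+y)^{-(d+1)/2})$. Up to sign, $\widehat K(\xi)$ is a $d$th finite difference of $F$ with step $w$, and all the radii involved are $\Theta_d(R)$.

If $s\ge1$, each term of the difference is $O_d(R^d(Rs)^{-(d+1)/2})=O_d(R^{(d-1)/2})$. If $s\le1$, the difference is at most $w^d\max|F^{(d)}|$, with the maximum taken over the range of these radii. By the product rule, this is
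\[
O_d\Bigl(\sum_{i=0}^d(Rs)^i(1+Rs)^{-(d+1)/2}\Bigr)=O_d\bigl((1+Rs)^{(d-1)/2}\bigr)=O_d\bigl(R^{(d-1)/2}\bigr).\qedhere
\]
\end{proof}

\end{document}
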